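\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title{Noether's problem for finite subgroups of the plane Cremona group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the field of invariants of the regular representation is rational for every finite subgroup of $\Cr_2(\C)$ not isomorphic to $A_6$. Together with Scavia's theorem on $A_6$, this solves the stable form of Noether's problem for all finite subgroups of $\Cr_2(\C)$. The corresponding statement for $\Cr_3(\C)$ is false.
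\end{abstract}

\maketitle

\section{Introduction.}

Let a finite group $G$ act on the field $\C(x_g : g\in G)$ through the regular representation, and let $\C(G)$ be the fixed field. Noether's problem asks whether $\C(G)$ is rational, i.e.\ purely transcendental over $\C$. Its stable form asks whether $\C(G)$ becomes rational after adjoining independent variables. For abelian groups the answer is positive by a classical theorem of Fischer. The first counterexamples over $\C$ were found by Saltman \cite{Sal}, and Bogomolov \cite{Bog} expressed Saltman's obstruction in terms of group cohomology.

Positive answers are known for various special classes of groups; see the surveys \cite{CTS}, \cite{Hoshi}. They include the subgroups of $GL(3,\C)$, many subgroups of $GL(4,\C)$ (Prokhorov \cite{Pro}), certain abelian-by-cyclic groups (Kang \cite{Kang}) and the groups of order $32$ \cite{CHKP}. There are counterexamples of order $64$ \cite{CHKK}. The stable form of the problem for $A_6$ was settled only recently.

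\begin{theorem}[Scavia \cite{Sca}]\label{thSca}
The field $\C(A_6)$ is stably rational.
\end{theorem}

Here we consider the finite subgroups of the plane Cremona group $\Cr_2(\C)$, that is, the finite groups acting faithfully on a rational surface $S$. The quotient $S/G$ is always rational, but this does not answer Noether's question. For a faithful representation $V$, the generic fibre of $(S\times V)/G\to V/G$ is a twisted form of $S$. It may have no points, and if it has points it may fail to be stably rational; the obstructions are studied in \cite{BP} and \cite{KT}. Nor do these groups all embed in $GL(4,\C)$: the Hessian group has no faithful representation of dimension less than $8$.

\begin{theorem}\label{thMain}
Let $G$ be a finite subgroup of $\Cr_2(\C)$, and $G\not\simeq A_6$. Then $\C(G)$ is rational.
\end{theorem}

\begin{corollary}\label{corMain}
For every finite subgroup $G\subset\Cr_2(\C)$ and every faithful representation $V$ of $G$, the field $\C(V)^G$ is stably rational.
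\end{corollary}

The corollary follows from Theorems \ref{thSca} and \ref{thMain} and Lemma \ref{lemCompare}. We prove nothing new about $A_6$, and for this one group we assert only stable rationality. Rank two cannot be replaced by rank three.

\begin{theorem}\label{thSpace}
The group $\Cr_3(\C)$ contains a subgroup $G$ of order $64$ such that $\C(G)$ is not stably rational.
\end{theorem}

The proof of Theorem \ref{thMain} starts from the theorem of Manin and Iskovskikh.

\begin{theorem}[see {\cite[Section 3]{DI}}]\label{thMMP}
Every finite subgroup $G\subset \Cr_2(\C)$ acts faithfully on a smooth projective rational surface $S$ such that one of the following holds:
\begin{itemize}
\item $S$ is a del Pezzo surface with $\Pic(S)^G\simeq\Z$;
\item there is a $G$-equivariant conic bundle $S\to\PP^1$.
\end{itemize}
\end{theorem}

Many of the resulting groups reduce to the known cases above, the closest of which are those of \cite{Pro} and \cite{HKY}. Most of the work concerns the infinite series that act on conic bundles and on the del Pezzo surface of degree $6$.

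The paper is organized as follows. Section \ref{Reduction} collects the known results that we use and several reduction lemmas. Sections \ref{DelPezzo} and \ref{Conic} treat the two cases of Theorem \ref{thMMP}, and together prove Theorem \ref{thMain}. Theorem \ref{thSpace} is proved in Section \ref{Space}.

We work over $\C$ and use the following notation.
\begin{itemize}
\item $\Z_n$ is the cyclic group of order $n$, and $D_n$, $n\ge2$, is the dihedral group of order $2n$. The normal subgroup $\Z_2^2$ of $S_4$ is denoted by $V_4$.
\item A \emph{polyhedral group} is a finite subgroup of $PGL(2,\C)$. It is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and it embeds in $GL(3,\C)$.
\item $\C(V)$ is the field of fractions of the symmetric algebra of a representation $V$.
\item A representation is \emph{monomial} if the group permutes the lines of some basis, not necessarily transitively. Cyclic and dihedral groups have faithful monomial representations of dimension $2$.
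\item $F^{(d)}$ is the field $F(t_1,\dots,t_d)$, with independent variables $t_i$.
\item A finite group $G$ is \emph{good} if $\C(G)$ is rational.
\end{itemize}

\section{Reduction lemmas.}\label{Reduction}

We need the following known facts.

\begin{theorem}\label{thKnown}
Let $G$ be a finite group.
\begin{enumerate}
\item \textup{(The no-name lemma, \cite[Theorem 1]{HK}.)} Suppose that $G$ acts on a purely transcendental extension $L(z_1,\dots,z_d)$, preserves $L$ and $\sum Lz_i$, and is faithful on $L$. Then the fixed field is $(L^G)^{(d)}$.
\item \textup{(\cite[Theorem 3.1]{AHK}.)} For $d=1$ the same holds without the faithfulness assumption.
\item \textup{(L\"uroth, Castelnuovo.)} The quotient of a rational curve or surface by $G$ is rational.
\item \textup{(\cite[Theorem 1.8]{HKY}; cf.\ \cite[Theorem 5.1]{Pro}.)} If $G$ acts on $\C(z_1,z_2,z_3)$ and takes each $z_i$ to scalar multiples of Laurent monomials, then the fixed field is rational.
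\item \textup{(A special case of \cite[Theorem 1.4]{Kang}.)} If $G$ has an abelian normal subgroup with quotient $\Z_3$ or $\Z_6$, then $G$ is good.
\end{enumerate}
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lemCompare}
Let $V$, $V'$ be faithful representations of $G$ of dimensions $d$, $d'$. Then $(\C(V)^G)^{(d')}\simeq(\C(V')^G)^{(d)}$. If $\C(V)^G$ is rational and $d\le|G|$, then $G$ is good.
\end{lemma}

\begin{proof}
For the first statement apply Theorem \ref{thKnown}(1) to $V\oplus V'$ in two ways. Let $V_0$ be the sum of one copy of each irreducible constituent of $V$. It is faithful, and it is a summand of both $V$ and the regular representation. So $\C(V)^G\simeq(\C(V_0)^G)^{(a)}$ and $\C(G)\simeq(\C(V_0)^G)^{(b)}$ with $a\le b$.
\end{proof}

\begin{lemma}\label{lemLift}
Let $G$ be finite, let $\pi:G\to PGL(2,\C)$ be a homomorphism with central kernel $A$, and let $\psi$ be a character of $A$. Then either $\psi$ extends to a character of $G$, or $\pi$ lifts to a two-dimensional representation in which $A$ acts by $\psi$.
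\end{lemma}

\begin{proof}
Let $Q=\pi(G)$, let $\widetilde Q\subset SL(2,\C)$ be its preimage, and put $\widetilde G=G\times_Q\widetilde Q$. The Sylow subgroups of $\widetilde Q$ are cyclic or generalized quaternion, so $H^2(\widetilde Q,\C^*)=0$. As $\widetilde G$ is a central extension of $\widetilde Q$ by $A$, the character $\psi$ extends to a character $\widetilde\psi$ of $\widetilde G$. According to the sign of $\widetilde\psi(1,-1)$, either $\widetilde\psi$ or $\widetilde\psi\otimes\C^2$ descends to $G$.
\end{proof}

\begin{lemma}\label{lemGood}
The following finite groups are good.
\begin{enumerate}
\item Groups with a faithful representation $V\oplus\chi_1\oplus\dots\oplus\chi_k$, where the $\chi_i$ are one-dimensional, and either $\dim V\le3$ or $V$ is monomial of dimension $4$. Such a representation has a rational field of invariants.
\item Products of good groups.
\item Central extensions of polyhedral groups.
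\item Subgroups of $S_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By repeated use of Theorem \ref{thKnown}(2), the field of invariants is rational over the invariants of degree zero in $\C(V)$. These form a rational field by Theorem \ref{thKnown}(3),(4). Removing repeated constituents gives a faithful representation of the same kind and of dimension at most $|G|$, so Lemma \ref{lemCompare} applies.

(2) Apply Lemma \ref{lemCompare} to the sum of the regular representations of the nontrivial factors.

(3) Let $G$ be a central extension of $Q$ by $A$. If all characters of $A$ extend to $G$, let $V$ be a faithful three-dimensional representation of $Q$. Otherwise let $V$ be a two-dimensional lift given by Lemma \ref{lemLift}; any other lift is a twist of $V$ by a character. In both cases the sum of $V$ and all one-dimensional representations of $G$ is faithful, and (1) applies.

(4) For $S_5$ use the permutation representation. Its maximal subgroups $A_5$, $S_4$ and $S_3\times\Z_2$ embed in $GL(3,\C)$. The remaining one, $\Z_5\rtimes\Z_4$, has a faithful monomial representation of dimension $4$.
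\end{proof}

We shall remove abelian normal subgroups by the familiar device of passing to invariant monomials.

\begin{lemma}\label{lemRed}
Let $N$ be an abelian normal subgroup of $G$. Let $U$ be a representation of $G$ that is faithful on $N$ and has a basis $x_1,\dots,x_d$ of $N$-eigenvectors with distinct nontrivial characters. Suppose there are $N$-invariant Laurent monomials $y_1,\dots,y_d$ of the same nonzero degree such that
\begin{itemize}
\item $G$ permutes the $y_i$ up to scalars;
\item the ratios $y_i/y_j$ generate the group of $N$-invariant monomials of degree zero.
\end{itemize}
Then $\C(R\oplus U)^G\simeq(\C(R)^{G/N})^{(d)}$ for every faithful representation $R$ of $G/N$. In particular, if $G/N$ is good, then $G$ is good.
\end{lemma}

\begin{proof}
Put $F=\C(R)(x_i/x_j)^N=\C(R)(y_i/y_j)$. By Theorem \ref{thKnown}(2), both $\C(R\oplus U)^G$ and $\C(R)(y_1,\dots,y_d)^{G/N}$ are isomorphic to $(F^{G/N})^{(1)}$. The second field is $(\C(R)^{G/N})^{(d)}$ by Theorem \ref{thKnown}(1). For the last statement take $R$ regular. Since $d<|N|$, we have $\dim (R\oplus U)\le|G|$.
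\end{proof}

\begin{definition}
Let $N\simeq\Z_2^2$ be normal in $G$. A \emph{Klein representation} of $(G,N)$ is a representation of $G$ whose restriction to $N$ is the sum of the three nontrivial characters.
\end{definition}

\begin{lemma}\label{lemKlein}
A Klein representation satisfies the assumptions of Lemma \ref{lemRed}. It exists in each of the following cases.
\begin{enumerate}
\item Some homomorphism $G\to S_4$ maps $N$ isomorphically onto $V_4$.
\item $G$ permutes the involutions of $N$ transitively, and $G/N$ has a normal Sylow $3$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials
\begin{equation}\label{eqKlein}
x_2x_3/x_1,\qquad x_1x_3/x_2,\qquad x_1x_2/x_3
\end{equation}
are $N$-invariant and generate a lattice of index $4$. So they form a basis of the invariant monomials. In case (1) use a three-dimensional irreducible representation of $S_4$.

In case (2) let $Z\subset G$ be a Sylow $3$-subgroup, with normalizer $B$. Since $NZ$ is normal, the Frattini argument gives $G=NB$. The group $N\cap B$ centralizes $Z$, so it is trivial. Hence $G=N\rtimes B$ maps to $N\rtimes\Aut(N)=S_4$.
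\end{proof}

\section{Case of del Pezzo surfaces.}\label{DelPezzo}

In this section $G$ acts faithfully on a del Pezzo surface $S$ with $\Pic(S)^G\simeq\Z$. Then $K_S^2\ne7$, and $K_S^2=8$ implies $S\simeq\PP^1\times\PP^1$. The descriptions of automorphism groups used below can be found in \cite[Sections 4 and 6]{DI}. We begin with degree $6$, since it is needed for the plane.

\begin{theorem}\label{thSix}
If $K_S^2=6$, then every finite subgroup $G\subset\Aut(S)$ is good.
\end{theorem}

\begin{proof}
We have $\Aut(S)=T\rtimes D_6$, where $T$ is a torus whose character lattice $M$ is the hexagonal lattice. Let $O\subset M$ be its six shortest vectors, normalized by $\langle\alpha,\alpha\rangle=2$. Let $V$ be the representation with basis $x_\alpha$, $\alpha\in O$, in which $T$ acts on $x_\alpha$ by $\alpha$ and $D_6$ permutes the basis. It is faithful. Put $A=G\cap T$ and $W=G/A\subset D_6$.

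If $3\nmid|W|$, then $W$ preserves a pair $\pm\alpha$. The other four basis vectors span a faithful monomial representation of $G$, and Lemma \ref{lemGood}(1) applies. If $W$ is $\Z_3$ or $\Z_6$, we use Theorem \ref{thKnown}(5).

So let $W$ contain a rotation of order $3$ and a reflection. Identify $M$ with the ring of Eisenstein integers. The characters trivial on $A$ form an ideal stable under complex conjugation. This ideal is $nM_1$, where $n=n(G)$ is a positive integer and $M_1$ is $M$ or $\sqrt{-3}\,M$. We shall prove that
\begin{equation}\label{eqR}
(\C(V)^G)^{(9)}\ \text{is rational.}
\end{equation}

\emph{Step 1: reduction of $n$ modulo $6$.} Define $W$-equivariant maps
\[
p:\Z^O\to M,\quad [\alpha]\mapsto\alpha,
\qquad\qquad
s:M\to\Z^O,\quad m\mapsto\sum_{\alpha\in O}\langle m,\alpha\rangle[\alpha].
\]
Then $p\circ s=6$. The field $\C(V)^A$ is generated by the monomials $x^\lambda$ with $\lambda\in\Lambda_n=p^{-1}(nM_1)$. An element $w\in W=G/A$ acts by
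\begin{equation}\label{eqAct}
x^\lambda\mapsto c_w(\lambda)\,x^{w\lambda},
\end{equation}
where $c_w$ is a character of $\Lambda_n/\Ker p$, that is, a point of $T/A$. Conversely, an action of $W$ of the form \eqref{eqAct} defines a complement to $T/A$ in $(T/A)\rtimes W$. It therefore comes from a finite subgroup of $T\rtimes W$.

If $n'=n+6j\neq 0$, then $\lambda\mapsto\lambda+j\,s(p(\lambda)/n)$ is a $W$-isomorphism $\Lambda_n\to\Lambda_{n'}$. Indeed, it is the identity on $\Ker p$ and induces the bijection $nM_1\to n'M_1$ given by multiplication by $n'/n$. Also $\Lambda_{-n'}=\Lambda_{n'}$. Transporting \eqref{eqAct}, we obtain a group $G'\subset T\rtimes W$ with $\C(V)^{G'}\simeq\C(V)^G$ and $n(G')\in\{1,2,3,6\}$. So it suffices to prove \eqref{eqR} for these four values.

\emph{Step 2: $n=1$.} Here $|A|\le3$. Thus $G=P\rtimes C$, where $P$ is abelian of order $3$ or $9$ and $C\subset\Z_2^2$. The group $P$ is a product of at most two cyclic groups, on each of which $C$ acts by $\pm1$. So $G$ embeds in the product of two dihedral groups and $C$. By Lemma \ref{lemGood}(1), the group $G$ is good and has a faithful representation of dimension $6$ with rational field of invariants. Lemma \ref{lemCompare} gives \eqref{eqR}.

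\emph{Step 3: $n=6$.} Now $\Lambda_6=s(M_1)\oplus\Ker p$. The monomials from $s(M_1)$ generate a field $L$ of transcendence degree $2$ on which $W$ acts faithfully. The monomials from $\Ker p$ are permuted without scalar factors.

Write $O=\{\pm\alpha_1,\pm\alpha_2,\pm\alpha_3\}$ with $\sum\alpha_i=0$. The lattice $\Ker p$ is generated by the five vectors
\[
a_i=[\alpha_i]+[-\alpha_i],\qquad b_\pm=\sum_i[\pm\alpha_i].
\]
They are permuted by $W$, and the only relation is $a_1+a_2+a_3-b_+-b_-=0$. The coefficients of this relation have sum $1$. So the projection and the sum of coordinates give a $W$-isomorphism from the permutation lattice $\Z^5$ to $\Ker p\oplus\Z$. By Theorem \ref{thKnown}(1) we get $(\C(V)^G)^{(1)}\simeq(L^W)^{(5)}$, and $L^W$ is rational by Theorem \ref{thKnown}(3).

\emph{Step 4: $n=2$ and $n=3$.} Let $n(G)\in\{1,3\}$, and let $\widetilde G$ be the preimage of $G$ under the endomorphism $(t,w)\mapsto(t^2,w)$ of $T\rtimes W$. Then $n(\widetilde G)=2n(G)$, and every group with $n=2$ arises in this way. The kernel $N$ of $\widetilde G\to G$ is the $2$-torsion of $T$. Since $A$ is a $3$-group, Lemma \ref{lemKlein}(2) gives a Klein representation $U$ of $(\widetilde G,N)$.

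By Lemma \ref{lemRed}, the group $\widetilde G$ has a faithful representation of dimension $9$ with field of invariants $(\C(V)^G)^{(3)}$. Lemma \ref{lemCompare} then yields
\[
(\C(V)^{\widetilde G})^{(9)}\simeq(\C(V)^G)^{(9)}.
\]
So \eqref{eqR} for $n=2$ follows from Step 2, and for $n=3$ it follows from Step 3.

Return to the original group. If $n(G)=1$, it is good by Step 2. Otherwise $|G|\ge24$, and by \eqref{eqR} it has a faithful representation of dimension $15$ with rational field of invariants. It is good by Lemma \ref{lemCompare}.
\end{proof}

Next we treat the plane.

\begin{theorem}
If $K_S^2=9$ and $G\not\simeq A_6$, then $G$ is good.
\end{theorem}

\begin{proof}
If $G$ fixes a point, it embeds in $GL(2,\C)$. If it preserves a triangle, we blow up the vertices and apply Theorem \ref{thSix}. The primitive groups $A_5$ and $PSL(2,\mathbb F_7)$ embed in $GL(3,\C)$. The remaining primitive groups are $G=N\rtimes\Gamma$, where $N=\Z_3^2$ and $\Gamma$ is $\Z_4$, the quaternion group, or $SL(2,\mathbb F_3)$. Each such $\Gamma$ embeds in $GL(2,\C)$, so it is good.

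The group $G$ acts on $N$ by affine maps. Let $U$ be the space of functions on $N$ with sum zero. It has a basis of eigenvectors $x_v$ indexed by the eight nonzero points of the dual plane $\mathbb F_3^2$. For each of the eight affine lines $\ell\subset\mathbb F_3^2$ not containing $0$, put $y_\ell=\prod_{v\in\ell}x_v$. These monomials are $N$-invariant and are permuted by $G$.

Two distinct such lines meet in one point unless they are opposite. So the Gram matrix of the exponent vectors is $2I+J-\sigma$, where $J$ is the matrix of ones and $\sigma$ is the permutation $\ell\mapsto-\ell$. Its eigenvalues are $9,1,1,1,3,3,3,3$. Hence the $y_\ell$ generate a lattice of index $27$. This is also the index of the lattice of $N$-invariant monomials of degree divisible by $3$, so the two lattices coincide. Now Lemma \ref{lemRed} applies.
\end{proof}

\begin{theorem}
If $K_S^2=8$, then $G$ is good.
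\end{theorem}

\begin{proof}
Let $G^+$ be the subgroup of index $2$ preserving the rulings. After changing a coordinate, we may assume that $G$ contains a map $(x,y)\mapsto(y,gx)$. Then the two projections of $G^+$ are the same polyhedral group $Q$, and $g\in Q$. So $G\subset Q\wr\Z_2$. If $Q$ is cyclic or dihedral, this wreath product has a faithful monomial representation of dimension $4$.

Let $Q$ be $A_4$, $S_4$ or $A_5$. The group $B=G\cap(Q\times1)$ is normal in $Q$.

If $B=1$, then $G^+\simeq Q$ has trivial centre, and $G$ embeds in $\Aut(Q)\times\Z_2$. So $G$ is $S_5$, or it lies in one of the subgroups $S_4\times\Z_2$, $A_5\times\Z_2$ of $GL(3,\C)$.

If $B=A_5$, then $G=A_5\wr\Z_2$. Let $V$ be a faithful three-dimensional representation of $A_5$. The field $\C(V\oplus V)^{A_5\times A_5}$ is generated by two triples of independent variables, which are exchanged by $G/G^+$. So $\C(V\oplus V)^G$ is rational.

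In the remaining cases $Q\subset S_4$ and $G\supset N=V_4\times V_4$. Apply Lemma \ref{lemRed} to the representation $\C^3\oplus\C^3$ of $S_4\wr\Z_2$, with two copies of the monomials \eqref{eqKlein}. The group $G/N\subset S_3\wr\Z_2$ is good by Lemma \ref{lemGood}(1).
\end{proof}

\begin{theorem}
If $K_S^2=4$, then $G$ is good.
\end{theorem}

\begin{proof}
The surface is an intersection of two diagonal quadrics in $\PP^4$, and $U=H^0(S,-K_S)$ is a faithful monomial representation of $\Aut(S)$ with basis $x_1,\dots,x_5$. The diagonal subgroup $N\simeq\Z_2^4$ of $\Aut(S)$ acts on $U$ by changing an even number of signs. The image $\Gamma$ of $G$ in $S_5$ acts faithfully on the pencil of quadrics, permuting its five singular members.

If $\Gamma$ fixes an index, we use Lemma \ref{lemGood}(1).

If $\Gamma$ is transitive, then $N$ is an irreducible $\Gamma$-module. So $G\simeq\Gamma$ or $G\supset N$. In the second case Lemma \ref{lemRed} applies with $y_i=x_i^2$, since an $N$-invariant monomial of degree zero has only even exponents. In both cases $G$ is good by Lemma \ref{lemGood}(4).

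Otherwise the orbits are, say, $\{1,2,3\}$ and $\{4,5\}$. An automorphism of $\PP^1$ fixing three points is trivial, so $\Gamma\simeq S_3$. Let $N_1\simeq\Z_2^2$ consist of the elements of $N$ fixing $x_4$ and $x_5$. The sum of $\langle x_4,x_5\rangle$ and the two-dimensional irreducible representation of $\Gamma$ is a monomial representation of $G$ with kernel $G\cap N_1$. So $G/(G\cap N_1)$ is good. The kernel is $1$ or $N_1$, and in the second case $\langle x_1,x_2,x_3\rangle$ is a Klein representation of $(G,N_1)$.
\end{proof}

\begin{theorem}
If $K_S^2$ is $5$, $3$, $2$ or $1$, then $G$ is good.
\end{theorem}

\begin{proof}
In each case we apply Lemma \ref{lemGood}. If $K_S^2=5$, then $\Aut(S)=S_5$. If $K_S^2=2$, then $G$ acts faithfully on the three-dimensional space $H^0(S,-K_S)$, the Geiser involution acting by $-1$. If $K_S^2=1$, then $G$ acts faithfully on the tangent plane at the base point of $|-K_S|$.

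For $K_S^2=3$ the classification in \cite[Section 6]{DI} leaves four possibilities. The group $\Aut(S)$ may embed in $S_5$, or it may be $\Z_8$. The surface may be the Fermat cubic, and then $H^0(S,-K_S)$ is a faithful monomial representation. Finally, $S$ may have an equation $x_0^3+f(x_1,x_2,x_3)=0$ with $\Aut(S)$ fixing the point $(1:0:0:0)$. Then $H^0(S,-K_S)$ is a sum of representations of dimensions $3$ and $1$.
\end{proof}

\section{Case of conic bundles.}\label{Conic}

Let $G$ act faithfully on a conic bundle $S\to\PP^1$. The action on the base gives an exact sequence
\begin{equation}\label{eqSeq}
1\to N\to G\xrightarrow{\ \pi\ }Q\to1,\qquad Q\subset PGL(2,\C).
\end{equation}
By Tsen's theorem the generic fibre is a projective line. So $N\subset PGL(2,\C(t))$ is isomorphic to a polyhedral group. On elements of finite order the function $\tr^2/\det$ takes values in $\C$, and $G$ acts on the generic fibre semilinearly and fixes $\C$. Therefore
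\begin{equation}\label{eqTrace}
\text{conjugation by $G$ preserves the function $\tr^2/\det$ on $N$.}
\end{equation}
We use nothing else about the action. In particular, the number of singular fibres plays no role.

\subsection{Groups with a central extension of index two.}

We first consider some quotients of $\PP^3$. Imprimitive subgroups of $GL(4,\C)$ are studied in \cite{Pro}; we give a direct proof of the case that we need.

Let $H=\C^*\rtimes\langle\tau\rangle\subset PGL(2,\C)$ be the image of the monomial matrices, where $\tau$ exchanges the coordinates. The group $PGL(2,\C)\times H$ acts on $\PP^3=\PP(\C^2\otimes\C^2)$.

\begin{lemma}\label{lemP3}
Let $Q\subset PGL(2,\C)$ be $A_4$, $S_4$ or $A_5$. Let $\Gamma\subset Q\times H$ be a finite subgroup that projects onto $Q$ and does not lie in $Q\times\C^*$. Then $\PP^3/\Gamma$ is rational.
\end{lemma}

\begin{proof}
Write a point of $\PP^3$ as a pair of vectors $u_i=x_i\cdot(p_i,1)$, $i=1,2$, up to a common factor. Its function field is $E(z)$, where $E=\C(p_1,p_2)$ and $z=x_1/x_2$. The kernel of the action on $E$ is the cyclic group $\Gamma\cap(1\times\C^*)$; let $m$ be its order. The quotient $\overline\Gamma$ is a subgroup of $Q\times\langle\tau\rangle$. Let $\chi:\overline\Gamma\to\{\pm1\}$ be the second projection. Its kernel $\overline\Gamma^+$ is $A_4$, $S_4$ or $A_5$.

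An element $g\in\Gamma$ with image $\bar g\in\overline\Gamma$ acts by
\[
z\mapsto c_g\,\kappa_{\bar g}\,z^{\chi(\bar g)},\qquad c_g\in\C^*,
\]
where $z\mapsto\kappa_{\bar g}z^{\chi(\bar g)}$, with $\kappa_{\bar g}\in E^*$, is the action of $\bar g\in Q\times\langle\tau\rangle$. Put $w=z^m$ and $\eta_{\bar g}=c_g^m$. The function field of $\PP^3/\Gamma$ is $E(w)^{\overline\Gamma}$, and the action on $w$ is given by the cocycle $\eta\kappa^m$. Here $\eta$ and $\kappa$ are cocycles of $\overline\Gamma$ with values in the module $E^*_\chi$, which is $E^*$ twisted by $\chi$.

Rescaling $w$ by an element of $E^*$ changes the cocycle by a coboundary. So the fixed field depends only on the class in $H^1(\overline\Gamma,E^*_\chi)$. This group is killed by $2$, since $H^1(\overline\Gamma^+,E^*)=0$ by Hilbert's Theorem 90.

Conjugating by $1\times\C^*$, we can arrange that $c_g=1$ for one chosen $g$ with $\chi(\bar g)=-1$. Then $\eta$ takes its values in the image of the character $\eta|_{\overline\Gamma^+}$, which has order $1$, $2$ or $3$. If this order is odd, the class of $\eta$ is trivial. If it is $2$, then $\overline\Gamma=S_4\times\langle\tau\rangle$, and choosing $\bar g=(1,\tau)$ we get $\eta_{(q,\tau^i)}=\sgn(q)$. There are thus four classes to consider.

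\emph{The trivial class.} We may assume that $\overline\Gamma$ acts by $w\mapsto w^{\pm1}$. Then $(w-1)/(w+1)$ is multiplied by $\chi$, and we apply Theorem \ref{thKnown}(1),(3).

\emph{The class of $\kappa$.} The field is that of $\PP^3/\overline\Gamma$, with $\overline\Gamma\subset Q\times\langle\tau\rangle$. This group acts on the vectors $u_1+u_2$ and $u_1-u_2$ separately. Theorem \ref{thKnown}(2),(3) applies to the resulting map $\PP^3\dashrightarrow\PP^1\times\PP^1$.

\emph{The class of $\sgn\cdot\kappa$.} The field is that of the quotient of $\PP^3$ by the group generated by $(1,\tau)$ and the elements $(q,\sgn(q))\in S_4\times\C^*$. Some element of $PGL(2,\C)$ exchanges the commuting involutions $-1$ and $\tau$ of $H$ by conjugation. It takes our group to another one satisfying the assumptions of the lemma, with $m=2$ and all $c_g=\pm1$. For that group the class is trivial.

\emph{The class of $\sgn$.} We may assume that $q\in S_4$ acts by $w\mapsto\sgn(q)w$, and $\tau$ by $w\mapsto1/w$. Identify $E$ with the function field of the sphere $r_1^2+r_2^2+r_3^2=1$. Then $S_4$ acts by the rotations of the cube and $\tau$ by $-1$, so $\overline\Gamma$ is the group of all signed permutations.

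Let $\xi^3+a\xi+b$ be the polynomial with roots $r_i^2-1/3$, and put $\delta=\prod_{i<j}(r_i^2-r_j^2)$ and $\varrho=r_1r_2r_3$. Then
\[
E^{\overline\Gamma}=\C(a,b),\qquad \delta^2=-4a^3-27b^2,\qquad \varrho^2=\tfrac1{27}+\tfrac a3-b .
\]
The group acts on $\delta$ by $\sgn$ and on $\varrho$ by $\sgn\cdot\chi$. So the fixed field is generated over $\C(a,b)$ by $u=(w+w^{-1})/2\delta$ and $v=(w-w^{-1})/2\varrho$, which satisfy $\delta^2u^2-\varrho^2v^2=1$. With $\lambda=b/a$ and $u'=au$ this relation becomes
\[
(-4a-27\lambda^2)u'^2-\left(\tfrac1{27}+\tfrac a3-\lambda a\right)v^2=1 .
\]
It is linear in $a$, so the fixed field is $\C(\lambda,u',v)$.
\end{proof}

\begin{theorem}\label{thIndex}
Let $\pi:G\to Q$ be a surjection of a finite group onto a polyhedral group, and let $G^+\subset G$ have index at most $2$. Suppose that $A=G^+\cap\Ker\pi$ is central in $G^+$, and that $A$ has a character $\psi$ whose $G$-conjugates have trivial common kernel. Then $G$ is good.
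\end{theorem}

\begin{proof}
If $G^+=G$, this is Lemma \ref{lemGood}(3). Otherwise Lemma \ref{lemLift} gives a representation $V$ of $G^+$ in which $A$ acts by $\psi$, and which is either one-dimensional or a lift of $\pi|_{G^+}$. Put $U=\Ind_{G^+}^GV$. Its kernel lies in $G^+$ and meets $\Ker\pi$ trivially. In particular $U$ is faithful if $\dim V=2$.

\emph{Let $Q$ be cyclic or dihedral.} If $\dim V=2$, then $V$ is monomial, and so is $U$. If $\dim V=1$, add to $U$ a faithful two-dimensional monomial representation of $Q$. Either way Lemma \ref{lemGood}(1) applies.

\emph{Let $Q$ be $A_4$, $S_4$ or $A_5$, and $\dim V=1$.} The commutator subgroup of $G^+$ acts trivially on $U$. So $\pi$ maps it isomorphically onto the commutator subgroup of $\pi(G^+)$. If $Q=A_5$, then $G=A_5\times\Ker\pi$ with $\Ker\pi\subset GL(U)=GL(2,\C)$, and $G$ is good.

Otherwise $G^+$ contains a subgroup $B$, normal in $G$, that maps isomorphically onto $V_4$. The group $G/B$ satisfies the assumptions of the theorem, with $Q$ replaced by $Q/V_4\subset S_3$. It is good by the previous case. So $G$ is good by Lemmas \ref{lemRed} and \ref{lemKlein}(1).

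\emph{Let $Q$ be $A_4$, $S_4$ or $A_5$, and $\dim V=2$.} Take $\sigma\in G\setminus G^+$ and a matrix $s$ lifting $\pi(\sigma)$. We have $U=V\oplus\sigma V$; identify $\sigma V$ with $V$ by $\sigma v\mapsto sv$. Then $U=V\otimes\C^2$, and each $g\in G$ acts as the tensor product of a lift of $\pi(g)$ and a monomial matrix. By Lemma \ref{lemP3} and Theorem \ref{thKnown}(2), the quotient $U/G$ is rational. So $G$ is good.
\end{proof}

\subsection{The possibilities for $N$.}

We now return to the sequence \eqref{eqSeq}.

\begin{theorem}
If $N$ is cyclic, or $N\simeq D_n$ with $n\ge3$, then $G$ is good.
\end{theorem}

\begin{proof}
Let $A$ be $N$ in the first case, and the cyclic subgroup of index $2$ in the second. It is normal in $G$. By \eqref{eqTrace}, every element of $G$ takes a generator of $A$ to itself or to its inverse. So the centralizer $G^+$ of $A$ has index at most $2$, and $G^+\cap N=A$. Apply Theorem \ref{thIndex} with a faithful character $\psi$.
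\end{proof}

\begin{theorem}
If $N\simeq\Z_2^2$, then $G$ is good.
\end{theorem}

\begin{proof}
Consider the image of $G$ in $\Aut(N)=S_3$. If it is trivial, use Lemma \ref{lemGood}(3). If it has order $2$, apply Theorem \ref{thIndex} to the centralizer of $N$ and a character of $N$ that is not $G$-invariant.

Suppose that the image is transitive. Since $Q$ is good, it suffices to find a Klein representation of $(G,N)$. The group $Q$ maps onto $\Z_3$ or $S_3$, so it is not $A_5$. If $Q$ is cyclic or dihedral, use Lemma \ref{lemKlein}(2).

Let $Q$ be $A_4$ or $S_4$. Then $V_4$ acts trivially on $N$. The commutator of lifts of two generators of $V_4$ does not depend on any choice. So it is a $G$-invariant element of $N$, hence trivial, and $\pi^{-1}(V_4)$ is abelian.

Take a nontrivial character $\psi$ of $N$, with stabilizer $G_\psi\supset\pi^{-1}(V_4)$, and apply Lemma \ref{lemLift} to $G_\psi/\Ker\psi$. The second alternative of that lemma is impossible, because lifts to $GL(2,\C)$ of two generators of $V_4$ do not commute. So $\psi$ extends to $G_\psi$. Inducing the extension to $G$ gives a Klein representation.
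\end{proof}

\begin{theorem}
If $N$ is $A_4$, $S_4$ or $A_5$, then $G$ is good.
\end{theorem}

\begin{proof}
An outer automorphism of $A_5$ exchanges the two classes of elements of order $5$, on which $\tr^2/\det$ takes different values. So if $N=A_5$, then $G$ acts on $N$ by inner automorphisms by \eqref{eqTrace}, and $G\simeq A_5\times Q$ is good.

Otherwise $V_4\subset N$ is normal in $G$, and Lemma \ref{lemKlein}(1) applies to $G\to\Aut(N)=S_4$. It remains to show that $G/V_4$ is good. This group is an extension of $Q$ by $\Z_3$ or $S_3$, and Theorem \ref{thIndex} applies to the centralizer of the normal subgroup $\Z_3$.
\end{proof}

This completes the proof of Theorem \ref{thMain}.

\section{Case of the space Cremona group.}\label{Space}

We use the following form of Bogomolov's theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Bog}}]\label{thBog}
If some nonzero class in $H^2(G,\C^*)$ vanishes on every abelian subgroup of $G$, then $\C(G)$ is not stably rational.
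\end{theorem}

The groups of order $64$ with such a class were determined in \cite{CHKK}, and the cocycle below is the classical one from Wang's counterexample to Grunwald's theorem. Our contribution is only the embedding in $\Cr_3(\C)$. We include the short verification for completeness.

\begin{proof}[Proof of Theorem \ref{thSpace}]
Put $A=\Z_8$ and $\Pi=\Aut(A)=\{1,3,5,7\}$. Identify the quotient of $D_4$ by its centre with $\Pi$, and let $G=A\rtimes D_4$. Then $G$ embeds in $(A\rtimes\Pi)\times D_4$. Consider the automorphisms
\[
a:(x,y)\mapsto(y,ix),\qquad b:(x,y)\mapsto(1/x,i/y),\qquad d:(x,y)\mapsto(-x,y)
\]
of $\PP^1\times\PP^1$. Here $a$ has order $8$, the maps $b$ and $d$ are commuting involutions, $bab=a^{-1}$ and $dad=a^5$. So they generate $A\rtimes\Pi$. Since $D_4$ acts faithfully on $\PP^1$, the group $G$ acts faithfully on $\PP^1\times\PP^1\times\PP^1$.

The $\Pi$-module $\widehat A=\Hom(A,\C^*)$ is $\Z_8$ with the natural action. Define a cocycle $f:\Pi\to\widehat A$ by $f(1)=f(7)=0$ and $f(3)=f(5)=4$. It is a coboundary on each cyclic subgroup, since $4=(3-1)\cdot2=(5-1)\cdot1$. It is not a coboundary on $\Pi$, since $(7-1)m=0$ implies $(5-1)m=0$ in $\Z_8$.

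Inflate $f$ to $D_4$, and let $D_4$ act on $\C^*\times A$ by
\[
g\cdot(c,v)=\bigl(c\cdot f(g)(gv),\ gv\bigr).
\]
Then $(\C^*\times A)\rtimes D_4$ is a central extension of $G$ by $\C^*$. For a subgroup $B\subset D_4$, it splits over $A\rtimes B$ if and only if $\C^*\times A\to A$ has a $B$-equivariant homomorphic section. This happens exactly when $f|_B$ is a coboundary. In particular the extension does not split over $G$.

An abelian subgroup of $G$ lies in $A\rtimes B$ for some abelian $B\subset D_4$. The image of such a $B$ in $\Pi$ is cyclic, so the extension splits over $A\rtimes B$. Now Theorem \ref{thBog} applies.
\end{proof}

\begin{remark}
The group $\Z_8\rtimes D_4$ is an extension of one polyhedral group by another. So the sequence \eqref{eqSeq} alone does not imply the results of Section \ref{Conic}, and condition \eqref{eqTrace} cannot be dropped.
\end{remark}

\end{document}
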